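\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,tikz}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{\bfseries The number of vertices of a random polygon\\ is stochastically increasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_n$ be the convex hull of $n$ independent uniform random points in a planar convex body $K$. Answering a question of Vu, several authors have shown that the expected number of vertices of such a hull increases with $n$. In this paper it is proved that, in the plane, the whole distribution is monotone: for every $K$, each non-trivial tail probability of the vertex number is strictly increasing in $n$. Moreover, the vertex number and the missed area of a Poisson polygon are shown to increase stochastically under Minkowski addition of an arbitrary compact convex set to $K$. Both results come from one coupling. The polygon is cut into two random convex chains, and these are generated, for all $K$ at once, by a recursion which is monotone in $K$.
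\end{abstract}

\section{Introduction and results}

Let $K\subset\RR^2$ be a convex body, that is, a compact convex set with interior points. We call $K$ the container. For $n\ge3$ let $K_n$ be the convex hull of $n$ independent random points with the uniform distribution on $K$, and let $f_0(K_n)$ be its number of vertices. This paper studies how the distribution of $f_0(K_n)$ changes with the sample size and with the container.

R\'enyi and Sulanke \cite{RS63} showed that $\EE f_0(K_n)$ grows like $\log n$ if $K$ is a polygon, and like $n^{1/3}$ if $K$ is smooth with positive curvature. For most convex bodies it oscillates between these two orders, as was found by B\'ar\'any and Larman \cite{BL88}. Such estimates do not compare two consecutive sample sizes, and a single new point may swallow many vertices. Vu \cite[Section 8]{Vu05} raised the problem, in any dimension, whether nevertheless
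\begin{equation}\label{eq:Vu}
\EE f_0(K_n)\le\EE f_0(K_{n+1}).
\end{equation}
In the plane, \eqref{eq:Vu} was proved by Devillers, Glisse, Goaoc, Moroz and Reitzner \cite{DGGMR}. Monotonicity of expected face numbers was then obtained for Gaussian and beta-type samples \cite{BR17,BGTTTW,KT18,KTZ20}. Very recently, Aiger \cite{Aiger} established \eqref{eq:Vu} in dimension three, and Pafis and Tziotziou \cite{PT} in all dimensions. For general probability measures the inequality can fail already in the plane \cite{BFGHR}.

All of these results concern expectations. They do not rule out, for example, that a larger sample makes a hull with at most ten vertices more likely. The distributional form of Vu's problem asks whether $f_0(K_n)$ increases in the stochastic order. We are not aware of an earlier result of this kind for general containers. Our main theorem settles the problem in the plane, without any regularity assumption.

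\begin{theorem}\label{thm:main}
Let $K\subset\RR^2$ be a convex body and $n\ge3$. Then
$$
\PP\big(f_0(K_n)\ge k\big)<\PP\big(f_0(K_{n+1})\ge k\big)\qquad\text{for all }k\in\{4,\ldots,n+1\}.
$$
Moreover, suppose that $\area(K)=1$, and let $G_n$ be independent of $K_n$ with density $t^ne^{-t}/n!$ on $(0,\infty)$. Then the pairs
$$
\big(f_0(K_n),\,G_n\area(K\setminus K_n)\big),\qquad n\ge3,
$$
can be realized on one probability space in such a way that both coordinates are non-decreasing in $n$.
\end{theorem}

For all other integers $k$ the two probabilities are both $0$ or both $1$. Theorem \ref{thm:main} is derived from a comparison of different containers. Let $\eta$ be a Poisson point process in $\RR^2$ with intensity one, and let $K_\eta$ be the convex hull of $\eta\cap K$. The Minkowski sum of two sets is $K+L=\{x+y:x\in K,\,y\in L\}$.

\begin{theorem}\label{thm:Minkowski}
On one probability space there are random pairs $(N(K),A(K))$, indexed by the convex bodies $K\subset\RR^2$, such that $(N(K),A(K))$ has the same distribution as $(f_0(K_\eta),\area(K\setminus K_\eta))$ and
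$$
N(K)\le N(K+L),\qquad A(K)\le A(K+L)
$$
for every convex body $K$ and every non-empty compact convex set $L$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:main}, $\EE g(f_0(K_n))$ is non-decreasing in $n$ for every non-decreasing function $g$. This covers all positive moments and exponential moments, and the planar case of \eqref{eq:Vu} is the choice $g(x)=x$. In the same way,
$$
\frac{\Gamma(n+1+p)}{n!}\,\EE\big[\area(K\setminus K_n)^p\big]
$$
is non-decreasing in $n$ for every $p>0$. For $p=1$ this is again \eqref{eq:Vu}, by Efron's identity \cite{Efron}.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} makes the familiar de-Poissonization of monotone events available for random polygons. Scale $K$ to have area $n$. Since $n$ is a median of the Poisson distribution with mean $n$, conditioning on the number of points gives, for every $k$,
$$
\PP(f_0(K_n)\ge k)\le2\,\PP(f_0(K_\eta)\ge k)\qquad\text{and}\qquad\PP(f_0(K_n)\le k)\le2\,\PP(f_0(K_\eta)\le k).
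$$
Thus every tail bound for the Poisson model carries over to $K_n$ at the cost of a factor $2$.
\end{remark}

\begin{remark}
In Theorem \ref{thm:Minkowski} the Minkowski sum cannot be replaced by an arbitrary larger container. Indeed, let $B$ be the unit disc and $T\supset B$ a triangle. The expected vertex numbers for $tB$ and $tT$ are of order $t^{2/3}$ and $\log t$, respectively. On the other hand, if the radius of curvature of a smooth body $K$ lies between $r$ and $R$, then $rB$ is a summand of $K$ and $K$ is a summand of $RB$. In this case $N(rB)\le N(K)\le N(RB)$, and the same holds for the missed area.
\end{remark}

Let us indicate why the known approach to \eqref{eq:Vu} does not give Theorem \ref{thm:main}. The expectation is a sum over pairs of sample points, so it can be written as an integral over single chords of $K$, and this integral is then analysed. A tail probability depends on all edges simultaneously and has no such representation. The natural coupling, in which one point is added to the sample, is not monotone either.

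We construct a different coupling, starting from two known devices. The first is to condition on extreme sample points, which splits a Poisson polygon into independent convex chains. It was used for polygonal containers by Gusakova, Reitzner and Th\"ale \cite{GRT}; we condition on the lowest and the highest point. The second is to reveal the vertices of a chain one by one with a rotating ray, the swept areas being exponentially distributed. This goes back to Groeneboom \cite{Gro88} and to Nagaev and Khamdamov, see \cite{Nag95,Gro12}, and Pardon \cite{Pardon} studied the resulting process for general containers. The new observation is that the recursion behind the rotating ray preserves an order. If two chains are driven by the same random numbers, then the one in the larger container always lags behind, and so it needs at least as many steps to reach its endpoint. The argument uses the linear order of the vertices along a chain. It does not apply in dimensions $d\ge3$, where we leave the analogue of Theorem \ref{thm:main} open.

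\section{Preliminaries}

We write $[M]$ for the convex hull of a set $M\subset\RR^2$ and $\#M$ for its cardinality. The height of a point is its second coordinate. If $\#M\le2$, we put $f_0([M])=\#M$. For a Poisson process $\Psi$ with diffuse $\sigma$-finite intensity measure $\Lambda$ and a measurable function $F\ge0$, the Mecke formula \cite[Chapter 4]{LP} states that
\begin{equation}\label{eq:Mecke}
\EE\sum_{x\in\Psi}F(x,\Psi\setminus\{x\})=\int\EE F(x,\Psi)\,\Lambda(dx).
\end{equation}

A \emph{convex arc} is a curve $\gamma:[0,\ell]\to\RR^2$ of the form
$$
\gamma(s)=\gamma(0)+\int_0^s\dot\gamma(r)\,dr,\qquad\dot\gamma(r):=\rho(r)\big(\cos\theta(r),\sin\theta(r)\big),
$$
where the speed $\rho\ge0$ is bounded and measurable, and the tangent angle $\theta$ is non-decreasing with $\theta(\ell)-\theta(0)\le\pi$. We identify arcs which trace the same oriented curve. Together with the chord joining its endpoints, $\gamma$ bounds the convex set $Q(\gamma):=[\gamma([0,\ell])]$. For $0\le t\le s\le\ell$ define
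\begin{equation}\label{eq:C}
C(t,s):=\det\big(\gamma(s)-\gamma(t),\dot\gamma(s)\big)=\int_t^s\rho(r)\rho(s)\sin\big(\theta(s)-\theta(r)\big)\,dr.
\end{equation}
The integrand is non-negative, so $C(t,s)$ is non-negative and non-increasing in $t$. Polar coordinates centred at $\gamma(0)$ give, for measurable $f\ge0$,
\begin{equation}\label{eq:polar}
\int_{Q(\gamma)}f(x)\,dx=\int_0^\ell\int_0^1f\big(b\gamma(0)+(1-b)\gamma(s)\big)\,(1-b)\,C(0,s)\,db\,ds.
\end{equation}
In particular, the area of $[\gamma([0,t])]$ equals $\frac12\int_0^tC(0,s)\,ds$.

For two convex arcs we write $\gamma\preceq\hat\gamma$ if they can be parametrized on the same interval, with the same tangent angle and with speeds $\rho\le\hat\rho$. For polygonal arcs this means that $\hat\gamma$ arises from $\gamma$ by lengthening edges, inserting new ones and translating. Throughout, a hat marks the quantities which belong to the larger object. With such parametrizations, \eqref{eq:C} shows that
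\begin{equation}\label{eq:Cmono}
C(t,s)\le\hat C(t,s)\le\hat C(\hat t,s)\qquad\text{whenever }\hat t\le t\le s.
\end{equation}

Every non-empty compact convex set has the form $\{(x,y):y_0\le y\le y_1,\ l(y)\le x\le r(y)\}$, with $l$ convex and $r$ concave. The graph of $r$, traversed upwards, is a convex arc which we call the \emph{right boundary} of the set. The next lemma is the usual description of a planar Minkowski sum by merging edges.

\begin{lemma}\label{lm:merge}
Let $K$ be a convex body, $L$ a non-empty compact convex set and $\hat K=K+L$. The right boundaries of $K$, $L$ and $\hat K$ have parametrizations $c$, $q$ and $\hat c$ on a common interval such that $\hat c=c+q$, the arc $\hat c$ has unit speed, and $\dot c=\rho\,\dot{\hat c}$ with $0\le\rho\le1$.
\end{lemma}

\begin{proof}
The right boundary of $K$ is determined by its initial point, which is the right end of the lowest face, and by the measure $\mu_K$ on $(0,\pi)$ which records its length according to the tangent angle. In the plane, faces and length measures are additive under Minkowski addition, see \cite{Schneider}. Hence the initial points add up and $\mu_{\hat K}=\mu_K+\mu_L$. Parametrize $\hat c$ with unit speed, let $\theta$ be its tangent angle and put $\rho:=(d\mu_K/d\mu_{\hat K})\circ\theta$. The arcs with derivatives $\rho\,\dot{\hat c}$ and $(1-\rho)\,\dot{\hat c}$ have the measures $\mu_K$ and $\mu_L$. Started at the respective initial points, they are the required $c$ and $q$.
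\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:Minkowski}}

The proof is divided into six steps.
\begin{description}
\item[Step 1:] We generate the Poisson convex chain inside a convex arc by a recursion whose random input does not depend on the arc.
\item[Step 2:] We show that the output of this recursion is monotone with respect to $\preceq$.
\item[Step 3:] We remove two caps of prescribed areas from the container and split the rest into two parts. Their boundary arcs increase under Minkowski addition.
\item[Step 4:] The first three steps are combined to prove Theorem \ref{thm:Minkowski}.
\item[Step 5:] We dilate the container and stop it at suitable random times. This yields a monotone coupling of the polygons $K_n$.
\item[Step 6:] We verify that the resulting inequalities are strict.
\end{description}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
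\begin{scope}
\clip (0,0) ellipse (2.4 and 1.7);
\fill[gray!25] (-2.5,-1.8) rectangle (2.5,-1.3);
\fill[gray!25] (-2.5,1.4) rectangle (2.5,1.8);
\end{scope}
\draw (0,0) ellipse (2.4 and 1.7);
\draw (-1.547,-1.3)--(1.547,-1.3) (-1.361,1.4)--(1.361,1.4);
\draw[dashed] (-0.4,-1.3)--(0.3,1.4);
\draw[very thick] (-0.4,-1.3)--(1.547,-1.3) arc (-49.9:55.4:2.4 and 1.7)--(0.3,1.4);
\fill (-0.4,-1.3) circle (1.8pt) node[above left]{\small $z_-$};
\fill (0.3,1.4) circle (1.8pt) node[below right]{\small $z_+$};
\node at (1.2,0) {\small $Q(\gamma^1)$};
\node at (-1.2,0) {\small $Q(\gamma^2)$};
\begin{scope}[xshift=5.3cm]
\fill[gray!25] (0,-1.7) arc (-90:-5:1.7)--cycle;
\draw (0,-1.7) arc (-90:90:1.7);
\draw (0,-1.7)--(1.694,-0.148);
\draw[dashed] (0,-1.7)--(0,1.7)--(1.101,-0.691);
\draw[very thick] (1.101,-0.691)--(1.694,-0.148) arc (-5:90:1.7);
\fill (0,-1.7) circle (1.8pt) node[left]{\small $v_0$};
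\fill (0,1.7) circle (1.8pt) node[left]{\small $\gamma(\ell)$};
\fill (1.101,-0.691) circle (1.8pt) node[left]{\small $v_1$};
\node[right] at (1.694,-0.148) {\small $\gamma(t_1)$};
\node at (0.35,0) {\small $\Delta$};
\node at (1.55,1.3) {\small $\gamma_1$};
\end{scope}
\end{tikzpicture}
\caption{Left: cutting the container as in Step 3, with $\gamma^1$ in bold. Right: the first step of the sweep, with $\gamma_1$ in bold. The grey regions contain no points.}
\label{fig}
\end{figure}

\subsection{Step 1: Generating a Poisson convex chain}

Let $\gamma:[0,\ell]\to\RR^2$ be a convex arc with $\area(Q(\gamma))>0$. The Poisson convex chain in $\gamma$ is
$$
H(\gamma):=\big[(\eta\cap Q(\gamma))\cup\{\gamma(0),\gamma(\ell)\}\big].
$$
We record its number of inner vertices, its missed area and the total number of points:
$$
X_\eta(\gamma):=\Big(f_0(H(\gamma))-2,\ \area\big(Q(\gamma)\setminus H(\gamma)\big),\ \#(\eta\cap Q(\gamma))\Big).
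$$

By a \emph{clock} we mean a family $\omega=(\xi_j,\beta_j)_{j\ge1}$ of independent random variables, where each $\xi_j$ is standard exponential and each $\beta_j$ has density $2(1-b)$ on $(0,1)$. Put $\tau_0:=0$ and $\tau_j:=\xi_1+\ldots+\xi_j$. The pairs $(\tau_j,\beta_j)$, $j\ge1$, form an independently marked Poisson process of rate one. Discarding a null set, we assume that $\xi_j>0$, $0<\beta_j<1$ and $\tau_j\to\infty$.

The \emph{sweep} of $\gamma$ with the clock $\omega$ is the following recursion. Start with $t_0:=0$ and $v_0:=\gamma(0)$. Given $t_j$ and $v_j$, put
$$
D_j(s):=\det\big(\gamma(s)-v_j,\dot\gamma(s)\big),\quad s\in[t_j,\ell],\qquad\qquad R_j:=\frac12\int_{t_j}^\ell D_j(s)\,ds.
$$
If $\xi_{j+1}\ge R_j$, the sweep stops and returns
$$
N:=j,\qquad A:=\tau_j+R_j.
$$
Otherwise it makes a further step. Let $t_{j+1}$ be the smallest $t\ge t_j$ with $\frac12\int_{t_j}^tD_j(s)\,ds=\xi_{j+1}$, and let
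$$
v_{j+1}:=\beta_{j+1}v_j+(1-\beta_{j+1})\gamma(t_{j+1}).
$$
Since the determinant is linear in its first argument,
\begin{equation}\label{eq:recursion}
D_0=C(0,\cdot\,),\qquad D_{j+1}(s)=\beta_{j+1}D_j(s)+(1-\beta_{j+1})\,C(t_{j+1},s),\quad s\in[t_{j+1},\ell].
\end{equation}
In particular $D_j\ge0$, and
\begin{equation}\label{eq:Rlower}
R_{j+1}\ge\beta_{j+1}\cdot\frac12\int_{t_{j+1}}^\ell D_j(s)\,ds=\beta_{j+1}(R_j-\xi_{j+1})>0.
\end{equation}

The geometric meaning of the sweep is shown in Figure \ref{fig}. A ray from $v_0$ is rotated until it has swept the area $\xi_1$, and $v_1$ is placed on it. Let $\gamma_1$ be the segment from $v_1$ to $\gamma(t_1)$, followed by the restriction of $\gamma$ to $[t_1,\ell]$. The vector $\gamma(t_1)-v_1=\beta_1\int_0^{t_1}\dot\gamma(r)\,dr$ has its angle in $[\theta(0),\theta(t_1)]$, so $\gamma_1$ is again a convex arc. By \eqref{eq:polar}, $R_0=\area(Q(\gamma))$ and $R_1=\area(Q(\gamma_1))$. The remaining steps form the sweep of $\gamma_1$ with the shifted clock $(\xi_{j+1},\beta_{j+1})_{j\ge1}$. This description also shows that $N$ and $A$ do not depend on the parametrization of $\gamma$.

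Up to boundaries, $Q(\gamma)$ is the disjoint union of the swept region, the triangle $\Delta:=[v_0,v_1,\gamma(\ell)]$ and $Q(\gamma_1)$. Thus
\begin{equation}\label{eq:split}
R_0=\xi_1+\area(\Delta)+R_1.
\end{equation}
Iterating this gives $\tau_j+R_j\le R_0$ as long as the sweep runs, and step $j+1$ is made precisely if $\tau_{j+1}<\tau_j+R_j$. Consequently the sweep terminates, and
\begin{equation}\label{eq:local}
(N,A)\text{ is determined by $\gamma$ and the marked points $(\tau_j,\beta_j)$ with }\tau_j<R_0.
\end{equation}
Let $\nu:=\#\{j\ge1:\tau_j<R_0\}$ and $X_\omega(\gamma):=(N,A,\nu)$.

\begin{lemma}\label{lm:law}
The triples $X_\omega(\gamma)$ and $X_\eta(\gamma)$ have the same distribution.
\end{lemma}

\begin{proof}
We show by induction on $j$, for all arcs simultaneously, that the two distributions agree on the set where the first coordinate equals $j$. For $j=0$, both give mass $e^{-R_0}$ to the point $(0,R_0,0)$ and no mass to the rest of this set.

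Describe a point $b\gamma(0)+(1-b)\gamma(t)$ of $Q(\gamma)$ by the coordinates $a=\frac12\int_0^tC(0,s)\,ds$ and $b$. By \eqref{eq:polar}, in these coordinates $\eta\cap Q(\gamma)$ is a Poisson process on $(0,R_0)\times(0,1)$ with intensity measure $da\,2(1-b)\,db$. Hence the event that this process is non-empty, together with the coordinates of its point with the smallest $a$, has the same law as the event $\{\xi_1<R_0\}$ together with $(\xi_1,\beta_1)$. We use the same letters for both and condition on $(\xi_1,\beta_1)$, with $\xi_1<R_0$. The first point is then $v_1$, and the other points form a Poisson process of intensity one in $\Delta\cup Q(\gamma_1)$.

Almost surely $v_1$ is the vertex of $H(\gamma)$ which follows $v_0$. Points in $\Delta$ are not vertices, and $H(\gamma)=\Delta\cup H(\gamma_1)$. Therefore
$$
X_\eta(\gamma)=(1,\xi_1,1+Y)+X_\eta(\gamma_1),
$$
where $Y=\#(\eta\cap\Delta)$ is Poisson with mean $\area(\Delta)$ and independent of $X_\eta(\gamma_1)$.

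Similarly, if $\omega'$ denotes the shifted clock, then
$$
X_\omega(\gamma)=(1,\xi_1,1+Y')+X_{\omega'}(\gamma_1),
$$
where $Y'$ counts the points of $\omega'$ in the interval $[R_1,R_0-\xi_1)$. By \eqref{eq:split}, $Y'$ is Poisson with mean $\area(\Delta)$. By \eqref{eq:local} for $\gamma_1$, it is independent of $X_{\omega'}(\gamma_1)$. Applying the induction hypothesis to $\gamma_1$ and integrating over $(\xi_1,\beta_1)$ completes the induction.
\end{proof}

\subsection{Step 2: Comparing two chains}

The following deterministic statement is the core of the proof.

\begin{lemma}\label{lm:compare}
Let $\gamma\preceq\hat\gamma$, and sweep both arcs with the same clock. Then $R_0\le\hat R_0$, $N\le\hat N$ and $A\le\hat A$.
\end{lemma}

\begin{proof}
Parametrize the arcs as in the definition of $\preceq$. We claim that for every $j\le N$ the sweep of $\hat\gamma$ makes at least $j$ steps, and that
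\begin{equation}\label{eq:invariant}
\hat t_j\le t_j\qquad\text{and}\qquad\hat D_j(s)\ge D_j(s)\quad\text{for all }s\in[t_j,\ell].
\end{equation}
Since $\hat D_j\ge0$ on $[\hat t_j,\ell]$, the relations \eqref{eq:invariant} imply $\hat R_j\ge R_j$.

For $j=0$ the claim follows from \eqref{eq:Cmono}. Suppose that it holds for some $j<N$. Then $\xi_{j+1}<R_j\le\hat R_j$, so the sweep of $\hat\gamma$ also makes step $j+1$. Furthermore,
$$
\frac12\int_{\hat t_j}^{t_{j+1}}\hat D_j(s)\,ds\ge\frac12\int_{t_j}^{t_{j+1}}D_j(s)\,ds=\xi_{j+1},
$$
which shows that $\hat t_{j+1}\le t_{j+1}$. For $s\ge t_{j+1}$ we now obtain from \eqref{eq:recursion}, \eqref{eq:invariant} and \eqref{eq:Cmono} that
\begin{align*}
\hat D_{j+1}(s)&=\beta_{j+1}\hat D_j(s)+(1-\beta_{j+1})\,\hat C(\hat t_{j+1},s)\\
&\ge\beta_{j+1}D_j(s)+(1-\beta_{j+1})\,C(t_{j+1},s)=D_{j+1}(s).
\end{align*}
This proves the claim, and with it $R_0\le\hat R_0$ and $N\le\hat N$.

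If $\hat N=N$, then $\hat A-A=\hat R_N-R_N\ge0$. If $\hat N>N$, then $\hat A\ge\tau_N+\xi_{N+1}\ge\tau_N+R_N=A$, because the sweep of $\gamma$ has stopped after $N$ steps.
\end{proof}

\subsection{Step 3: Cutting the container}

Fix $a_-,a_+>0$ and $u_-,u_+\in(0,1)$, and let $K$ be a convex body with $\area(K)>a_-+a_+$. Let $I_-$ be the horizontal chord of $K$ which has the area $a_-$ below it, and $I_+$ the one which has the area $a_+$ above it. Let $z_\pm$ be the point which divides $I_\pm$, from left to right, in the ratio $u_\pm:(1-u_\pm)$.

The points $z_-$ and $z_+$ split the boundary of the part of $K$ between the two chords into two convex arcs, which we orient counterclockwise; see Figure \ref{fig}. The arc $\gamma^1(K)$ runs from $z_-$ along $I_-$, then up the right boundary of $K$, and then along $I_+$ to $z_+$. The arc $\gamma^2(K)$ returns from $z_+$ to $z_-$ on the left.

\begin{lemma}\label{lm:cut}
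Let $\hat K=K+L$, where $L$ is non-empty, compact and convex. If both bodies are cut with the same $a_\pm$ and $u_\pm$, then $\gamma^i(K)\preceq\gamma^i(\hat K)$ for $i=1,2$.
\end{lemma}

\begin{proof}
For $0<a<\area(K)$ let $h(a)$ be the height and $w(a)$ the length of the horizontal chord of $K$ which has the area $a$ below it. Define $\hat h(a)$ and $\hat w(a)$ in the same way for $\hat K$. For every $x\in L$ we have $K+x\subset\hat K$. Hence,
\begin{equation}\label{eq:height}
\text{if $p$ has height $h(a)$ and $x\in L$, then $p+x$ has height at least $\hat h(a)$.}
\end{equation}

We first show that $w(a)\le\hat w(a)$. Let $l,r$ and $\hat l,\hat r$ be the functions describing the left and right boundaries. Then $w=(r-l)\circ h$ and $h'=1/w$. So $w^2$ is locally Lipschitz and, as observed in \cite{DGGMR},
\begin{equation}\label{eq:wsquare}
(w^2)'(a)=2r'(h(a))-2l'(h(a)).
\end{equation}
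This and the corresponding formula for $\hat K$ hold for all but countably many $a$, namely whenever the four boundary functions are differentiable at the respective heights. Fix such an $a$. Let $p$ be the right endpoint of the chord of $K$ at height $h(a)$, and let $e=(1,-r'(h(a)))$ be the outer normal at $p$. Choose $x\in L$ which maximizes $\langle\,\cdot\,,e\rangle$. Then $p+x$ lies on the right boundary of $\hat K$, with outer normal $e$. By \eqref{eq:height} its height is at least $\hat h(a)$, and the concavity of $\hat r$ yields
$$
\hat r'(\hat h(a))\ge r'(h(a)).
$$
The same argument on the left gives $\hat l'(\hat h(a))\le l'(h(a))$. By \eqref{eq:wsquare}, the function $\hat w^2-w^2$ is therefore non-decreasing on $(0,\area(K))$. Its limit as $a\downarrow0$ is non-negative, because the lowest face of $\hat K$ contains a translate of the lowest face of $K$. Thus $w\le\hat w$.

In particular, $\hat I_-$ is at least as long as $I_-$. Applying this to $-K$ and $-\hat K$ shows that $\hat I_+$ is at least as long as $I_+$. Since the chords are divided in the same ratios, each of the two horizontal pieces of $\gamma^1(\hat K)$ is at least as long as the corresponding piece of $\gamma^1(K)$.

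It remains to compare the middle pieces. Take $c$, $q$, $\hat c$ and $\rho$ from Lemma \ref{lm:merge}, and choose parameters with $c(s_\pm)\in I_\pm$ and $\hat c(\hat s_\pm)\in\hat I_\pm$. By \eqref{eq:height}, the point $\hat c(s_-)=c(s_-)+q(s_-)$ is not below $\hat I_-$. The height of $\hat c$ is strictly increasing, so $\hat s_-\le s_-$. Symmetrically, $s_+\le\hat s_+$. On the interval $[\hat s_-,\hat s_+]$, the middle piece of $\gamma^1(\hat K)$ is thus parametrized with speed $1$, and that of $\gamma^1(K)$ with the same tangent angle and speed $\rho\ind_{[s_-,s_+]}\le1$. Joining the three pieces gives $\gamma^1(K)\preceq\gamma^1(\hat K)$. The assertion for $\gamma^2$ follows by reflection in the origin.
\end{proof}

\subsection{Step 4: Monotonicity for the Poisson model}

From now on $a_-$ and $a_+$ are standard exponential, $u_-$ and $u_+$ are uniform on $(0,1)$, and $\omega^1$ and $\omega^2$ are clocks, all of them independent. For a convex body $K$ we define
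$$
\big(N(K),A(K),\nu(K)\big):=
\begin{cases}
(0,\area(K),0)&\text{if }\area(K)\le a_-,\\
(1,\area(K),1)&\text{if }a_-<\area(K)\le a_-+a_+,\\
(2,a_-+a_+,2)+\displaystyle\sum_{i=1}^2X_{\omega^i}\big(\gamma^i(K)\big)&\text{if }a_-+a_+<\area(K).
\end{cases}
$$

\begin{lemma}\label{lm:lawK}
This triple has the same distribution as $\big(f_0(K_\eta),\area(K\setminus K_\eta),\#(\eta\cap K)\big)$.
\end{lemma}

\begin{proof}
Describe a point of $K$ by the area of the part of $K$ below it and by its relative position on its horizontal chord. In these coordinates $\eta\cap K$ is a Poisson process of intensity one on $(0,\area(K))\times(0,1)$. We may generate it by sampling first its lowest point, then the highest of the remaining points, and then all others. So we can realize it in such a way that the three cases above correspond to no point, one point and at least two points. In the third case the lowest and the highest point are $z_-$ and $z_+$. Given these, the other points form independent Poisson processes of intensity one in $Q(\gamma^1(K))$ and $Q(\gamma^2(K))$.

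The polygon $K_\eta$ is then the union of $H(\gamma^1(K))$ and $H(\gamma^2(K))$, glued along $[z_-,z_+]$. Its vertices are $z_-$, $z_+$ and the inner vertices of the two chains. The missed region consists of the two caps and the regions missed by the chains. The assertion now follows from Lemma \ref{lm:law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Minkowski}]
By Lemma \ref{lm:lawK}, the pairs $(N(K),A(K))$ have the required distributions. Let $\hat K=K+L$, so that $\area(\hat K)\ge\area(K)$. If $\area(K)>a_-+a_+$, then both inequalities follow from Lemmas \ref{lm:cut} and \ref{lm:compare}. Otherwise $N(K)\le N(\hat K)$ is immediate from the definition, and
$$
A(\hat K)\ge\min\{\area(\hat K),a_-+a_+\}\ge\area(K)=A(K).\qedhere
$$
\end{proof}

\subsection{Step 5: Passing to a fixed number of points}

Monotonicity in the intensity of a Poisson process does not by itself imply monotonicity in the sample size. We therefore use the third coordinate $\nu$ of the coupling.

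Since the vertex number is invariant under scaling, we may assume that $\area(K)=1$. For $t>0$ put $K(t):=\sqrt t\,K$, which has area $t$. We write $N(t)$, $A(t)$ and $\nu(t)$ for the variables of Step 4 which belong to $K(t)$. For $s<t$ we have $K(t)=K(s)+(\sqrt t-\sqrt s)K$, so $N(t)$ and $A(t)$ are non-decreasing in $t$.

Put $T_1:=a_-$ and $T_2:=a_-+a_+$, and let $\cF$ be the $\sigma$-field generated by $a_\pm$ and $u_\pm$. For $t>T_2$ define the $\cF$-measurable quantities
$$
S_i(t):=\area\big(Q(\gamma^i(K(t)))\big),\qquad i=1,2,
$$
and let $S_i(T_2):=0$. By Lemmas \ref{lm:cut} and \ref{lm:compare} both functions are non-decreasing. Moreover,
\begin{equation}\label{eq:sumS}
S_1(t)+S_2(t)=t-T_2,
\end{equation}
so both are continuous. They also satisfy
\begin{equation}\label{eq:Sinfty}
S_i(t)\to\infty\qquad\text{as }t\to\infty.
\end{equation}
Indeed, $Q(\gamma^i(K(t)))$ contains the triangle with apex $z_+$ whose base is the part of $I_-$ on the corresponding side of $z_-$. The length of this base is positive and, by the proof of Lemma \ref{lm:cut}, non-decreasing in $t$. The distance between $I_-$ and $I_+$ tends to infinity.

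Let $(\tau_j^i,\beta_j^i)$ be the marked points of the clock $\omega^i$, and put
$$
\sigma_j^i:=\max\{t\ge T_2:S_i(t)\le\tau_j^i\}.
$$
Then $S_i(\sigma_j^i)=\tau_j^i$, and $\sigma_j^i<t$ holds if and only if $\tau_j^i<S_i(t)$. Conditionally on $\cF$, the mapping theorem \cite[Theorem 5.1]{LP} shows that
$$
\Psi:=\{(\sigma_j^i,i,\beta_j^i):j\ge1,\ i=1,2\}
$$
is a Poisson process on $(T_2,\infty)\times\{1,2\}\times(0,1)$, with intensity measure $dS_i(t)\,2(1-b)\,db$ on the sheet with label $i$. By \eqref{eq:sumS}, the times $\sigma_j^i$ form a Poisson process of rate one on $(T_2,\infty)$. We list them as $T_3<T_4<\ldots$. Then
$$
\nu(t)=\#\{m\ge1:T_m<t\}.
$$
By \eqref{eq:local}, the triple $(N(t),A(t),\nu(t))$ is a measurable function of $t$, $a_\pm$, $u_\pm$ and those points of $\Psi$ whose time is strictly smaller than $t$. For $n\ge3$ we define
$$
N_n:=N(T_{n+1}),\qquad A_n:=A(T_{n+1}).
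$$
Both sequences are non-decreasing in $n$.

\begin{lemma}\label{lm:binomial}
The pair $(N_n,A_n)$ has the same distribution as $\big(f_0(K_n),G_n\area(K\setminus K_n)\big)$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be measurable. The time $T_{n+1}$ is the only $T_m$ with $\nu(T_m)=n$. Removing a point of $\Psi$ at time $t$ does not change $(N(t),A(t),\nu(t))$. Hence the Mecke formula \eqref{eq:Mecke}, applied conditionally on $\cF$, and \eqref{eq:sumS} give
\begin{align*}
\EE g(N_n,A_n)&=\EE\sum_{m\ge3}\ind\{\nu(T_m)=n\}\,g\big(N(T_m),A(T_m)\big)\\
&=\EE\int_{T_2}^\infty\ind\{\nu(t)=n\}\,g\big(N(t),A(t)\big)\,dt.
\end{align*}
The integral may be taken over $(0,\infty)$, since $\nu(t)\le1$ for $t\le T_2$. Given that $\eta$ has $n$ points in $K(t)$, their convex hull is distributed as $\sqrt t\,K_n$. By Lemma \ref{lm:lawK} we conclude that
$$
\EE g(N_n,A_n)=\int_0^\infty\frac{t^ne^{-t}}{n!}\,\EE g\big(f_0(K_n),\,t\area(K\setminus K_n)\big)\,dt,
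$$
which is the assertion.
\end{proof}

This proves the second part of Theorem \ref{thm:main}. It also shows that, for every $k$,
\begin{equation}\label{eq:difference}
\PP\big(f_0(K_{n+1})\ge k\big)-\PP\big(f_0(K_n)\ge k\big)=\PP(N_n<k\le N_{n+1})\ge0.
\end{equation}

\subsection{Step 6: Strict inequality}

By \eqref{eq:difference}, it remains to prove that $\PP(N_n=3,\ N_{n+1}\ge n+1)>0$. We first note that, by \eqref{eq:Rlower} and induction, a sweep makes at least $m$ steps as soon as
\begin{equation}\label{eq:manysteps}
R_0>\sum_{j=1}^m\frac{\xi_j}{\beta_1\cdots\beta_{j-1}}.
\end{equation}

Let $\cG$ be the $\sigma$-field generated by $\cF$ and the points of $\Psi$ with times $T_3,\ldots,T_{n+1}$. Suppose that $m_i$ of these points carry the label $i$, so that $m_1+m_2=n-1$. The first $m_i$ pairs of the clock $\omega^i$ are determined by $\cG$. By \eqref{eq:Sinfty} and \eqref{eq:manysteps}, there is a finite $\cG$-measurable time $t^*\ge T_{n+1}$ such that, for all $t>t^*$ and $i=1,2$, the sweep of $\gamma^i(K(t))$ makes at least $m_i$ steps. On the event $\{T_{n+2}>t^*\}$ we therefore have
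$$
N_{n+1}\ge2+m_1+m_2=n+1.
$$
The event $\{N_n=3\}$ belongs to $\cG$. It has positive probability by Lemma \ref{lm:binomial}, because $n-3$ sample points may fall into the triangle spanned by the other three. Finally, $T_{n+2}-T_{n+1}$ is standard exponential and independent of $\cG$. Hence
$$
\PP(N_n=3,\ N_{n+1}\ge n+1)\ge\EE\big[\ind\{N_n=3\}\,e^{-(t^*-T_{n+1})}\big]>0.
$$
So \eqref{eq:difference} is strictly positive for all $k\in\{4,\ldots,n+1\}$, and Theorem \ref{thm:main} is proved.\qed

\end{document}
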